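\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\elic}{\mathrm{elic}_{\mathrm{cvx}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Forecasting expected shortfall with convex scoring functions of minimal dimension}
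\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The convex elicitation complexity of a functional is the least $d$ such that the functional can be recovered by minimizing an expected score that is convex on $\R^d$. Finocchiaro, Frongillo and Waggoner proved that this number is at least two for expected shortfall, and conjectured that it is at least three. For sufficiently rich classes of distributions, we show that it is exactly three when outcomes range over the real line, and exactly two when they range over any smaller interval. More generally, a distortion risk measure whose weight function is a step function with $k$ jumps has complexity $k+1$ or $k+2$. The larger value occurs precisely when outcomes range over the whole line and the risk measure gives weight to an extreme tail. The lower bounds assume no smoothness of the score or of the link. The optimal scores are explicit and come with excess score bounds. For trimmed risk measures, such as range value-at-risk, they are built from mixtures of the capped elementary scores of Huber functionals.
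\vspace{10pt}

\noindent\textbf{Keywords:} Convex surrogate; Elicitation complexity; Expected shortfall; Huber loss; Mixture representation; Osband's principle; Range value-at-risk.
\end{abstract}

\section{Introduction}\label{s:intro}

Forecast models are usually fitted, and later compared, by averaging a score over past cases. This is sound when the expected score is minimized by the quantity being forecast \citep{gneiting2011}. It is also computationally convenient when the score is convex in the forecast. Means, quantiles and expectiles have scores with both properties. Expected shortfall, also called conditional value-at-risk, is a standard measure of risk in banking and insurance, but it is not the minimizer of any expected score \citep{gneiting2011}. \citet{fz2016} showed that it can be elicited jointly with a quantile. However, under standard regularity conditions, no strictly consistent score for this pair is convex \citep{fissler2017}.

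This paper studies how many real numbers must be forecast if the score is to be convex and expected shortfall is to be a function of the optimal forecast. Counts of this kind are called \textit{elicitation complexities} \citep{lambert2008,fk2021}. \citet{fk2021} showed that the count is two when the forecast vector is required only to be elicitable and identifiable, and asked for a corresponding theory of general convex scores. \citet[Section~6]{ffw2021} proved the lower bound two for convex scores and conjectured the lower bound three. To our knowledge, their bound has not been improved and no matching construction has been published.

We prove the conjecture for outcomes on the real line, and show that three dimensions suffice there. For outcomes in a bounded or semi-infinite interval the conjectured bound fails, and the complexity is two (Corollary~\ref{cor:es}). Both statements are cases of Theorem~\ref{th:main}, which gives the exact complexity of every distortion risk measure with a step weight function. This family is introduced in Section~\ref{s:functionals}. It includes range value-at-risk and all finite mixtures of expected shortfalls.

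One of our constructions takes its capping from the analysis of Huber functionals by \citet{taggart2021}. There, an identification function is capped, Osband's principle yields all regular consistent scores, and these are written as mixtures of capped elementary scores, extending \citet{ehm2016}. We use the distribution function of the mixing measure as a forecast coordinate. A mixture is convex in this coordinate, and the caps allow it to be continued convexly beyond the coordinate's natural range. With caps that depend on the observation, this gives optimal scores for trimmed risk measures (Theorem~\ref{th:upper}). For the lower bound, a version of Osband's principle for nonsmooth convex scores (Proposition~\ref{prop:osband}) shows that a score of too low a dimension must contain such a coordinate, and we prove that its range would have to be both bounded and unbounded below.

Section~\ref{s:motivation} illustrates the difficulty with a familiar score, and Section~\ref{s:conclusion} summarizes the results and their scope. The appendix contains the proofs.

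\section{Convexity in the fitting of expected shortfall forecasts}\label{s:motivation}

Let $y$ be a realized loss, $q$ a forecast of its $\alpha$-quantile and $x>0$ a forecast of its expected shortfall at level $\alpha$. A widely used member of the Fissler--Ziegel family \citep{patton2019} is, up to sign conventions and a constant,
\[
\frac1x\Big(q+\frac{(y-q)_+}{1-\alpha}\Big)+\log x,
\]
where $t_+=\max(t,0)$. The expression in parentheses is that of \citet{ru2000}, whose minimal expectation is the expected shortfall. The score is not convex in $(q,x)$. One remedy is to fit the quantile first and the expected shortfall afterwards \citep[e.g.][]{barrera2022}. Another is to minimize a convex objective that is not an average of single-observation scores \citep{rrm2014,li2026}.

A change of variables goes some way towards a single convex score. With $r=1/x$ and $v=q/x$, the score becomes
\[
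v+\frac{(ry-v)_+}{1-\alpha}-\log r,
\]
which is convex on the half-plane $r>0$. Such perspective transformations are classical in joint estimation of location and scale \citep{huber1981}. But this score has no finite convex extension to the plane, whereas the output of a linear model or an unconstrained neural network may lie anywhere. Following \citet{ffw2021}, we ask for scores that are finite and convex on all of $\R^d$. Table~\ref{tab:summary} lists the smallest possible $d$ for some common risk measures.

\begin{table}[h]
\centering
\caption{Convex elicitation complexity for outcomes in an interval $I$, from Theorem~\ref{th:main}.}
\label{tab:summary}
\begin{tabular}{|l||c|c|}
\hline
risk measure & $I\neq\R$ & $I=\R$\\ \hline
expected shortfall & $2$ & $3$\\
range value-at-risk & $3$ & $3$\\
mixture of expected shortfalls at $k$ levels & $k+1$ & $k+2$\\ \hline
\end{tabular}
\end{table}

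\section{Quantiles, expected shortfall and step risk measures}\label{s:functionals}

Throughout, $I\subseteq\R$ is an interval with nonempty interior, and $\F_1(I)$ is the class of distributions on $I$ with finite first moment. A distribution $F$ is identified with its distribution function, $F^{-1}$ is its left-continuous quantile function, and $\E_F$ denotes expectation when $Y$ has distribution $F$. We call $F$ \textit{positive} if it has a Lebesgue density that is positive almost everywhere on $I$. The abbreviation a.e.\ refers to Lebesgue measure.

\begin{definition}\label{def:step}
Let $k\geq1$ and $0=\alpha_0<\alpha_1<\dots<\alpha_k<\alpha_{k+1}=1$, and put $\pi_j=\alpha_{j+1}-\alpha_j$. Let $w_0,\dots,w_k\geq0$ satisfy $\sum_j\pi_jw_j=1$ and $w_i\neq w_{i-1}$ for $1\leq i\leq k$. The functional
\[
\rho(F)=\sum_{j=0}^k w_j\int_{\alpha_j}^{\alpha_{j+1}}F^{-1}(p)\,\dd p,\qquad F\in\F_1(I),
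\]
is a \textit{step risk measure with $k$ levels}. It is \textit{trimmed} if $w_0=w_k=0$.
\end{definition}

\begin{example}
Expected shortfall $\ES_\alpha$ has one level $\alpha\in(0,1)$ and weights $0$ and $1/(1-\alpha)$. A convex combination of expected shortfalls at $k$ distinct levels, possibly together with the mean, has $k$ levels and increasing weights. None of these risk measures is trimmed.
\end{example}

\begin{example}
Range value-at-risk \citep{cont2010} is the average of $F^{-1}$ over $(\alpha_1,\alpha_2)$, where $0<\alpha_1<\alpha_2<1$. It has two levels and is trimmed. When $\alpha_2=1-\alpha_1$ it is the trimmed mean.
\end{example}

The family is preserved by translation and reflection of the outcome. Indeed, for a constant $c$, the number $c\pm\rho(F)$ is a step risk measure of the distribution of $c\pm Y$. Reflection replaces each level $\alpha_i$ by $1-\alpha_i$ and reverses the order of the weights.

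Write $q(F)=(F^{-1}(\alpha_1),\dots,F^{-1}(\alpha_k))$ and $T(F)=(q(F),\rho(F))$. A vector $q$ of interior points $q_1<\dots<q_k$ of $I$ defines the \textit{cells} $C_j(q)=(q_j,q_{j+1})\cap I$ for $0\leq j\leq k$, where $q_0=-\infty$ and $q_{k+1}=\infty$. Put
\begin{equation}\label{eq:V}
V(q,x,y)=\Big(\one_{\{y\leq q_1\}}-\alpha_1,\ \dots,\ \one_{\{y\leq q_k\}}-\alpha_k,\ \sum_{j=0}^kw_j\,y\,\one_{\{y\in C_j(q)\}}-x\Big)^{\!\top}.
\end{equation}
This is an identification function: for positive $F\in\F_1(I)$, we have $\E_FV(q,x,Y)=0$ if and only if $T(F)=(q,x)$. Its $k+1$ components are linearly independent as functions of $y$, up to null sets.

A lower bound on complexity can hold only if the class of distributions is large enough.

\begin{definition}\label{def:rich}
A class $\F\subseteq\F_1(I)$ is \textit{rich} if it contains a nonempty convex class $\F_0$ of positive distributions with the following property. Whenever a Borel function $g$ is $F$-integrable with $\E_Fg(Y)\geq0$ for every $F\in\F_0$, we have $g\geq0$ a.e.\ on $I$.
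\end{definition}

The finite Gaussian mixtures are rich on $\R$, because the Gaussian averages of such a $g$ converge to $g$ at its Lebesgue points as the variance tends to zero. On any $I$, the members of $\F_1(I)$ with a density that is continuous and positive on the interior of $I$ form a rich class. To see this, mix one such density with a continuous bump of weight close to one. Any subclass of $\F_1(I)$ containing a rich class is rich.

\section{Convex surrogates and elicitation complexity}\label{s:complexity}

This section states the main result and the first-order condition on which its lower bounds rest.

\subsection{The complexity of step risk measures}

\begin{definition}\label{def:surrogate}\citep{ffw2021}
Let $\F\subseteq\F_1(I)$. A \textit{convex surrogate of dimension $d$} for $\rho$ relative to $\F$ is a function $S:\R^d\times I\to\R$, together with a \textit{link} $\psi:\R^d\to\R$, such that
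\begin{enumerate}
\item $S(\cdot,y)$ is convex for every $y$, and $S(u,\cdot)$ is Borel and $F$-integrable for every $u$ and every $F\in\F$;
\item for every $F\in\F$, the function $u\mapsto\E_FS(u,Y)$ attains its minimum, and $\psi(u)=\rho(F)$ at every minimizer $u$.
\end{enumerate}
The least such $d$ is the \textit{convex elicitation complexity} $\elic(\rho)$.
\end{definition}

The score need not be differentiable, the minimizer need not be unique, and the link is arbitrary.

\begin{theorem}\label{th:main}
Suppose that $\rho$ is a step risk measure with $k$ levels and that $\F\subseteq\F_1(I)$ is rich. Then, relative to $\F$,
\[
\elic(\rho)=
\begin{cases}
k+2, & \text{if $I=\R$ and $\rho$ is not trimmed,}\\
k+1, & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:es}
Let $\alpha\in(0,1)$. Relative to any rich class on $I$, we have $\elic(\ES_\alpha)=3$ if $I=\R$, and $\elic(\ES_\alpha)=2$ otherwise.
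\end{corollary}

On the finite Gaussian mixtures, for instance, expected shortfall has complexity two with respect to identifiable functionals \citep{fk2021}. Requiring a convex score therefore costs exactly one dimension.

\subsection{Osband's principle for convex surrogates}

Osband's principle says that the gradient of a consistent score is a matrix multiple of the identification function \citep{osband1985,fz2016}. Its usual form concerns a sufficiently smooth score for a specified functional. Here neither the smoothness nor the elicited functional is given in advance. In dimension $k+1$, both can be deduced.

\begin{proposition}\label{prop:osband}
Suppose that $\F$ is rich, with $\F_0$ as in Definition~\ref{def:rich}, and that $S$ is a convex surrogate of dimension $d$ for a step risk measure with $k$ levels.
\begin{enumerate}
\item We have $d\geq k+1$.
\item Let $d=k+1$, let $F\in\F_0$ have $T(F)=(q,x)$, and let $u$ minimize $\E_FS(\cdot,Y)$. Then there is an invertible matrix $A$ such that, for a.e.\ $y$, the function $S(\cdot,y)$ is differentiable at $u$ and
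\[
\nabla S(u,y)=A\,V(q,x,y).
\]
\end{enumerate}
\end{proposition}

The proof begins with a mean-zero selection of subgradients, as in \citet[Lemma~11]{ffw2021}. For expected shortfall, part (1) is their lower bound, here in the setting of rich classes. That argument examines one optimal forecast at a time. To gain a further dimension we compare the matrices $A$ across all optimal forecasts.

For expected shortfall on $\R$, the comparison runs as follows. Convexity forces the optimal forecasts with a given risk $x$ to lie, for all but countably many $x$, in parallel lines $\{u:\ip{\nu}{u}=s(x)\}$. Since outcomes are unbounded below, $|\dd s|$ must be proportional to the mixing measure for the tail mean. Finiteness of the score then gives $s(x)\to-\infty$ as $x\to\infty$. On the other hand, the score can elicit the quantile only if $s$ is bounded below. This last restriction has a counterpart for smooth scores of $T$ in \citet[Corollary~5.5]{fz2016} and \citet{fz2021}.

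\section{Mixture representations and optimal surrogates}\label{s:upper}

We now construct surrogates that attain the dimensions in Theorem~\ref{th:main}. They are valid on all of $\F_1(I)$, including distributions with atoms or non-unique quantiles.

\subsection{The mixing measure as a coordinate}

For $a,b\in[0,\infty]$, let $\kappa_{a,b}(t)=\max(\min(t,b),-a)$ be the capping function of \citet{taggart2021}. For a continuous nondecreasing $M$, his mixture of elementary scores for the Huber functional at level $1/2$ is, up to a factor of two,
\begin{equation}\label{eq:mixture}
\int_y^x\kappa_{a,b}(\theta-y)\,\dd M(\theta).
\end{equation}
From now on take $M(\theta)=\theta/(1+|\theta|)$. Its inverse is $\vartheta(s)=s/(1-|s|)$ for $|s|<1$, and we set $\vartheta(s)=\pm\infty$ for $\pm s\geq1$. In the coordinate $s=M(x)$, the mixture (\ref{eq:mixture}) at $y=0$ becomes
\[
H_{a,b}(s)=\int_0^s\kappa_{a,b}(\vartheta(\sigma))\,\dd\sigma .
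\]
The integrand is nondecreasing, so $H_{a,b}$ is convex. This change of coordinate is the analogue of the canonical link for probability forecasts \citep{reid2010}; see also \citet{ff2018}, who construct convex scores for real-valued functionals on finite outcome spaces. The additional fact we need is that $H_{a,b}$ is finite and convex on all of $\R$ when $a$ and $b$ are finite. The uncapped function $H_{\infty,\infty}$ blows up at $s=\pm1$.

\subsection{Three surrogates}

Our surrogates have the form
\begin{equation}\label{eq:form}
S(u,y)=\max_{0\leq j\leq k}\{v_j+\ell_j(z,y)\}-\sum_{j=0}^k\pi_jv_j,\qquad u=(z,v_1,\dots,v_k),\quad v_0=0.
\end{equation}
Here the $v_j$ are dual variables for transporting $F$ to the probabilities $\pi_0,\dots,\pi_k$, as in the optimal transport formulation of quantile regression \citep{carlier2016}. Put $W=\max_jw_j$, and denote the \textit{excess score} by
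\[
\mathcal E_F(u)=\E_FS(u,Y)-\inf_{u'}\E_FS(u',Y).
\]

\begin{theorem}\label{th:upper}
Suppose that $\rho$ is a step risk measure with $k$ levels. In each case below, (\ref{eq:form}) is a convex surrogate for $\rho$ relative to $\F_1(I)$.
\begin{enumerate}
\item (Dimension $k+2$.) For any $I$, take $z=(x,t)$, the link $\psi(u)=x$ and
\[
\ell_j(z,y)=(jt-w_jx)y+\tfrac12x^2+\tfrac12t^2-(k+W^2)\,t\,|y|.
\]
Then $\mathcal E_F(u)\geq\frac12(x-\rho(F))^2$.
\item (Dimension $k+1$.) If $I\subseteq[1,\infty)$, take $z=s$, the link $x=\psi(u)=e^s$ and
\[
\ell_j(s,y)=(jW+w_je^{-s})y+s.
\]
Then $\mathcal E_F(u)\geq\rho(F)/x-\log(\rho(F)/x)-1$.
\item (Dimension $k+1$.) If $\rho$ is trimmed, take $z=s$ and
\[
\ell_j(s,y)=(jW-w_js)y+\frac{\one_{\{j=0\}}}{\pi_0}H_{1+|y|,\,0}(s)+\frac{\one_{\{j=k\}}}{\pi_k}H_{0,\,1+|y|}(s).
\]
The link is $x=\psi(u)=\vartheta(s)$ for $|s|<1$ and is arbitrary elsewhere. For $|s|<1$,
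\[
\mathcal E_F(u)\geq\int_{\rho(F)}^x\kappa_{1,1}(\theta-\rho(F))\,\dd M(\theta).
\]
\end{enumerate}
\end{theorem}

The bound in part (3) is itself a score of the form (\ref{eq:mixture}), with the true risk in place of the observation. The caps cause no bias because a trimmed risk measure lies between its outermost quantiles. An observation in the top cell is thus at least $\rho(F)$, one in the bottom cell is at most $\rho(F)$, and in neither case is the cap reached at the optimal forecast.

\begin{example}
For expected shortfall, put $\beta=1-\alpha$. Part (1) gives
\[
S\big((x,t,v),y\big)=\big(v+(t-x/\beta)y\big)_+-\beta v+\tfrac12x^2+\tfrac12t^2-(1+\beta^{-2})\,t\,|y|.
\]
Every minimizer of the expected score has $x=\ES_\alpha(F)$. If $x$, $t$ and $v$ are modeled as linear functions of covariates, minimizing the mean score is a convex quadratic program. Applying the bound conditionally on the covariates shows that the mean squared error of $x$, as an estimate of the conditional expected shortfall, is at most twice the mean excess score.
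\end{example}

\begin{rem}\label{rem:domain}
The value $k+2$ in Theorem~\ref{th:main} depends on the requirement that the score be finite on all of $\R^d$. If forecasts may be confined to the slab $|s|<1$, then $k+1$ dimensions suffice for every step risk measure. One takes $\ell_j(s,y)=(jW-w_js)y+H_{\infty,\infty}(s)$ and the link $\vartheta(s)$. This is verified at the end of the proof of Theorem~\ref{th:upper}.
\end{rem}

\section{Conclusion}\label{s:conclusion}

We have determined the convex elicitation complexity of every step risk measure relative to every rich class of distributions. For expected shortfall on the real line it is three, which confirms the conjecture of \citet{ffw2021} in that setting and shows that the conjectured bound is sharp. One dimension is saved if the outcome is bounded on either side, or if the forecast may be constrained. Trimmed risk measures never need the additional dimension, because capped elementary scores remove the constraint on the forecast without moving the optimum.

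The surrogates allow these risk measures to be fitted by a single unconstrained convex minimization. We have not compared their statistical efficiency with that of two-stage methods, nor treated weight functions with infinitely many values.

\appendix
\section{Proofs}

We use the following standard facts about finite convex functions on $\R^d$.
\begin{enumerate}
\item[(C1)] Subgradients $g$ at $u$ and $g'$ at $u'$ satisfy $\ip{g'-g}{u'-u}\geq0$. If equality holds, then $g$ is also a subgradient at $u'$. In that case $g=g'$ if the function is differentiable at $u'$.
\item[(C2)] If the function is differentiable at $u$ and $u_n\to u$, then any subgradients at $u_n$ converge to the gradient at $u$. Existence of all partial derivatives at $u$ implies differentiability there \citep[Theorems~24.5 and~25.2]{rockafellar1970}.
\item[(C3)] Let $S$ satisfy part (1) of Definition~\ref{def:surrogate}. The subgradients of $\E_FS(\cdot,Y)$ at $u$ are exactly the vectors $\E_Fg(Y)$, where $g$ is a measurable \textit{selection}, meaning that $g(y)$ is a subgradient of $S(\cdot,y)$ at $u$ for $F$-almost every $y$ \citep{ioffe1969}.
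\end{enumerate}
Selections are integrable, since their components are bounded by absolute differences of values of $S(\cdot,y)$ at finitely many points. All positive distributions have the same selections. We abbreviate $\E_Fg(Y)$ to $\E_Fg$.

\begin{lemma}\label{lem:rich}
Let $\F_0$ be as in Definition~\ref{def:rich}, and let $g:I\to\R^n$ and $h:I\to\R$ be integrable under every member of $\F_0$.
\begin{enumerate}
\item Suppose that $\E_Gg=0$ for some positive distribution $G$, not necessarily in $\F_0$. Then $\{\E_Fg:F\in\F_0\}$ is a neighborhood of $0$ in the smallest linear subspace $L$ that contains $g(y)$ for a.e.\ $y$.
\item Suppose that $\{F\in\F_0:\E_Fg=0\}$ is nonempty and that $\E_Fh=0$ on this set. Then $h$ is a.e.\ equal to a linear combination of the components of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in part (1) is a nonempty convex subset of $L$. If it is not a neighborhood of $0$ in $L$, then some nonzero $a\in L$ satisfies $\E_F\ip ag\geq0$ for all $F\in\F_0$. Hence $\ip ag\geq0$ a.e. Since $\E_G\ip ag=0$ and $G$ is positive, $\ip ag=0$ a.e. This contradicts the minimality of $L$.

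For part (2), apply part (1) to $(g,h)$. The corresponding subspace cannot contain $(0,1)\in\R^n\times\R$. So some linear functional vanishes on the subspace and equals one at $(0,1)$, which gives the required relation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osband}]
Fix $F\in\F_0$ with $T(F)=(q,x)$, and a minimizer $u$ of $\E_FS(\cdot,Y)$. By (C3) there is a selection $g$ at $u$ with $\E_Fg=0$. Let $Z$ be the set of $G\in\F_0$ for which $u$ minimizes $\E_GS(\cdot,Y)$. Then $Z$ is convex, it contains every $G\in\F_0$ with $\E_Gg=0$, and $\rho=\psi(u)=x$ on $Z$.

We first show that the quantiles are constant on $Z$. Let $w$ be the step function equal to $w_j$ on $(\alpha_j,\alpha_{j+1})$, and put $\Omega(p)=\int_0^pw$. Since $\rho(G)$ is the mean of the distribution $\Omega\circ G$, any $G,G'\in Z$ and $t\in[0,1]$ satisfy
\[
0=\rho\big(G+t(G'-G)\big)-\rho(G)=-\int_I\Big(\Omega\big(G+t(G'-G)\big)-\Omega(G)\Big)\,\dd y.
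\]
Divide by $t$ and let $t\downarrow0$. Dominated convergence applies because $\Omega$ is Lipschitz, $G'-G$ is Lebesgue integrable, and $G$ takes each value $\alpha_i$ at most once in the interior of $I$. We obtain
\[
0=-\int_Iw(G(y))\big(G'(y)-G(y)\big)\,\dd y=\E_{G'}h_G,
\]
where $h_G$ is the primitive of $w\circ G$ with $\E_Gh_G=0$. By Lemma~\ref{lem:rich}(2), every $h_G$ with $G\in Z$ lies in the span of the components of $g$. These continuous piecewise linear functions therefore span a finite-dimensional space, so all their kinks lie in one finite set. The kinks of $h_G$ are exactly the coordinates of $q(G)$. Since $q(G)$ varies continuously along line segments in $Z$, it equals $q$ throughout $Z$.

It follows that $\E_GV(q,x,Y)=0$ on $Z$. By Lemma~\ref{lem:rich}(2), $V(q,x,\cdot)=A'g$ a.e.\ for some $(k+1)\times d$ matrix $A'$. The components of $V$ are linearly independent, so $A'$ has rank $k+1$. This proves part (1).

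Now let $d=k+1$. Then $g=AV(q,x,\cdot)$ with $A=(A')^{-1}$, and so $\E_Gg=0$ for all $G\in Z$. It remains to prove differentiability. Suppose that another selection $\tilde g$ differs from $g$ on a set of positive measure. Choose a set $E$ of positive measure on which one component of $\tilde g-g$ has a constant nonzero sign, and put $\delta=(\tilde g-g)\one_E$. Then $\E_G\delta\neq0$ for all $G\in\F_0$, and $g+t\delta$ is a selection for $0\leq t\leq1$.

By Lemma~\ref{lem:rich}(1), there are $G_0,\dots,G_d\in\F_0$ such that the vectors $\E_{G_l}g$ are the vertices of a simplex with $0$ in its interior. For small $t>0$ the same is true of the vectors $\E_{G_l}(g+t\delta)$. So some mixture $G\in\F_0$ has $\E_G(g+t\delta)=0$. Then $G\in Z$, whence $\E_Gg=0$ and $\E_G\delta=0$, a contradiction.

The selection is thus a.e.\ unique, and by (C3) the expected score is differentiable at $u$. In each coordinate direction, the right derivative of $S(\cdot,y)$ at $u$ minus its left derivative is nonnegative and has $F$-expectation zero. It therefore vanishes a.e., and (C2) completes the proof.
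\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
In all three cases, each $\ell_j$ is finite and convex in $z$, and is continuous with at most linear growth in $y$. So $S$ satisfies part (1) of Definition~\ref{def:surrogate}.

Fix $F\in\F_1(I)$, and write $q=q(F)$ and $\rho=\rho(F)$. Realize $Y$ as $F^{-1}(\xi)$ with $\xi$ uniform on $(0,1)$, and put $J=j$ when $\alpha_j<\xi\leq\alpha_{j+1}$. Then $J=j$ with probability $\pi_j$, we have $q_J\leq Y\leq q_{J+1}$, and $\rho=\E[w_JY]$. Choosing $j=J$ in the maximum gives
\begin{equation}\label{eq:minorant}
\E_FS(u,Y)\geq\Lambda(z):=\E\,\ell_J(z,Y).
\end{equation}
In each case we show that $\Lambda$ has a unique minimizer $z^*$, that the link equals $\rho$ there, and that
\begin{equation}\label{eq:lines}
\ell_j(z^*,y)\leq a_jy+c_j+r(y)\quad\text{on $I$, with equality when }q_j\leq y\leq q_{j+1},
\end{equation}
for some constants $a_0\leq\dots\leq a_k$ and $c_0,\dots,c_k$ and some function $r$.

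This suffices. Given (\ref{eq:lines}), choose $v_1,\dots,v_k$ successively so that the lines $L_j(y)=v_j+a_jy+c_j$ satisfy $L_j(y)-L_{j-1}(y)=(a_j-a_{j-1})(y-q_j)$. Then $L_j$ is the highest of these lines between $q_j$ and $q_{j+1}$, so equality holds in (\ref{eq:minorant}) at $(z^*,v)$. Hence the expected score attains its minimum $\Lambda(z^*)$, every minimizer has $z=z^*$, and $\mathcal E_F(u)\geq\Lambda(z)-\Lambda(z^*)$.

In case (1), $\Lambda(x,t)=\frac12(x-\rho)^2+\frac12(t-t^*)^2+\text{const}$, where
\[
t^*=\E\big[(k+W^2)|Y|-JY\big]\geq W^2\,\E|Y|\geq W|\rho|.
\]
Condition (\ref{eq:lines}) holds with $a_j=jt^*-w_j\rho$. These slopes are nondecreasing because $|w_j-w_{j-1}|\leq W$.

In case (2), $\Lambda(s)=\rho e^{-s}+s+\text{const}$, so $s^*=\log\rho$. The slopes $a_j=jW+w_j/\rho$ are nondecreasing because $\rho\geq1$.

In case (3), $\Lambda'(s)=K(\vartheta(s))-\rho$, where
\[
K(\theta)=\E\big[\kappa_{1+|Y|,\,0}(\theta)\mid J=0\big]+\E\big[\kappa_{0,\,1+|Y|}(\theta)\mid J=k\big]
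\]
is nondecreasing on $[-\infty,\infty]$. Since the risk measure is trimmed, $q_1\leq\rho\leq q_k$. Thus $-(1+|Y|)\leq\rho-1$ when $J=0$, and $1+|Y|\geq\rho+1$ when $J=k$. For $|\theta-\rho|\leq1$ this gives $K(\theta)=\min(\theta,0)+\max(\theta,0)=\theta$. So $\Lambda'(s)$ has the sign of $\vartheta(s)-\rho$, and its modulus is at least $\min(|\vartheta(s)-\rho|,1)$. The unique minimizer is therefore $s^*=M(\rho)$, and integration gives the stated bound.

To check (\ref{eq:lines}) in case (3), note that
\[
H_{1+|y|,\,0}(s^*)\leq H_{\infty,0}(s^*)\qquad\text{and}\qquad H_{0,\,1+|y|}(s^*)\leq H_{0,\infty}(s^*).
\]
In the defining integrals, $\vartheta(\sigma)$ lies between $0$ and $\rho$. So the first inequality is an equality when $y\leq q_1$, and the second when $y\geq q_k$. The slopes $a_j=jW-w_js^*$ are nondecreasing because $|s^*|<1$.

Finally, for the score in Remark~\ref{rem:domain} we have $\Lambda'(s)=\vartheta(s)-\rho$ on $(-1,1)$. Again $s^*=M(\rho)$, and (\ref{eq:lines}) holds with the slopes of case (3).
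\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bounds follow from Theorem~\ref{th:upper}, since any interval other than $\R$ is carried into $[1,\infty)$ by a map $y\mapsto c\pm y$. Proposition~\ref{prop:osband} gives the lower bound $k+1$. It remains to derive a contradiction from the assumption that $I=\R$, that $\rho$ is not trimmed, and that $S$ is a convex surrogate of dimension $k+1$.

Reflection preserves richness, so we may assume that
\begin{equation}\label{eq:wlog}
w_k>0,\qquad\text{and}\qquad w_m>w_{m-1}\ \text{ for some }m.
\end{equation}
Indeed, if (\ref{eq:wlog}) fails, then either $w_k=0<w_0$ or the weights are strictly decreasing. In both cases the reversed weights satisfy (\ref{eq:wlog}).

\medskip\noindent\textit{Setup.}
Let $D=\{(q,x):q_1<\dots<q_k<x\}$. Call points $y_0,\dots,y_k$ \textit{balanced at $x$} if $\sum_j\pi_jw_jy_j=x$. Since $\sum_j\pi_jw_j=1$ and $w_k>0$, any $y_0,\dots,y_{k-1}<x$ can be completed to balanced points by some $y_k\geq x$.

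Given $(q,x)\in D$, choose balanced points $y_j\in C_j(q)$ and a positive distribution with mass $\pi_j$ and conditional mean $y_j$ on $C_j(q)$. Under this distribution $V(q,x,Y)$ has mean zero. By Lemma~\ref{lem:rich}(1), some $F\in\F_0$ has $T(F)=(q,x)$. Let $U(q,x)$ be the set of minimizers of $\E_FS(\cdot,Y)$. By Proposition~\ref{prop:osband}(2) and (C3), this set does not depend on the choice of such an $F$.

For $u\in U(q,x)$, write the gradient in Proposition~\ref{prop:osband}(2) cell by cell:
\begin{equation}\label{eq:cells}
\nabla S(u,y)=P_j+w_jyB\quad\text{for a.e.\ }y\in C_j(q),\qquad\sum_j\pi_jP_j=-xB.
\end{equation}
By (\ref{eq:V}), the columns of $A$ are $P_0-P_1,\dots,P_{k-1}-P_k,B$. These vectors therefore form a basis of $\R^{k+1}$.

Call $q$ and $q'$ \textit{adjacent} if $C_j(q)\cap C_j(q')\neq\emptyset$ for all $j$. For fixed $x$, any two points of the convex set $\{q:(q,x)\in D\}$ are joined by a finite chain of adjacent points of that set.

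\medskip\noindent\textit{Step 1: the vectors $P_j$ and $B$ depend only on $x$.}
Let $q$ and $q'$ be adjacent, possibly equal, and let $u\in U(q,x)$ and $u'\in U(q',x)$. Denote the coefficients at $u'$ by $P_j'$ and $B'$. By (C1), the affine function
\[
f_j(y)=\ip{P_j'-P_j+w_jy(B'-B)}{u'-u}
\]
is nonnegative on the open interval $C_j(q)\cap C_j(q')$. Choose points $y_j$ in these intervals that are balanced at $x$. By (\ref{eq:cells}), $\sum_j\pi_jf_j(y_j)=0$. So each $f_j$ vanishes at an interior point of its interval, and hence identically. By the equality case of (C1), $P_j+w_jyB=P_j'+w_jyB'$ on that interval. The case $j=k$ gives $B=B'$, and then $P_j=P_j'$ for all $j$. Chaining removes the assumption of adjacency.

We may now write $P_j(x)$, $B(x)$ and $\gamma_j(x,y)=P_j(x)+w_jyB(x)$ for all $x\in\R$. If $y_0,\dots,y_k$ are balanced at $\tau$, then
\begin{equation}\label{eq:balance}
\sum_j\pi_j\gamma_j(x,y_j)=(\tau-x)B(x).
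\end{equation}

\medskip\noindent\textit{Step 2: continuity.}
We first show that the closed convex set $U(q,x)$ is compact. Suppose that it contains $u+tz$ for all $t\geq0$. By Step 1, each of these points has a.e.\ the same gradient $g(y)$. Let $G\in\F_0$, and let $u'$ minimize $\E_GS(\cdot,Y)$. By (C1) and (C3), $\ip{\E_Gg}{u+tz-u'}\geq0$ for all $t\geq0$, so $\ip{\E_Gg}{z}\geq0$. The vectors $\E_Gg$ fill a neighborhood of $0$ by Lemma~\ref{lem:rich}(1). Hence $z=0$. The set contains no ray and is therefore bounded.

Next let $x_n\to x$ and $u_n\in U(q,x_n)$. For a small $\delta>0$, choose $F,F_\pm\in\F_0$ with $T(F)=(q,x)$ and $T(F_\pm)=(q,x\pm\delta)$. For large $n$, mixing $F$ with the appropriate $F_\pm$, with weight $|x_n-x|/\delta$ on the latter, gives $F_n\in\F_0$ with $T(F_n)=(q,x_n)$. The expected scores under $F_n$ converge to that under $F$, uniformly on compact sets. On the boundary of an $\varepsilon$-neighborhood of $U(q,x)$, the limit exceeds its minimum by a positive amount. By convexity, $u_n$ lies in that neighborhood for large $n$.

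Thus every subsequence of $(u_n)$ has a further subsequence converging to a point of $U(q,x)$. Along it, (C2) gives $\gamma_j(x_n,y)\to\gamma_j(x,y)$ for a.e.\ $y\in C_j(q)$. Two values of $y$ in the top cell show that $B$ is continuous, and continuity of each $P_j$ follows.

\medskip\noindent\textit{Step 3: there is a countable set $N$ such that, for $x\notin N$, the function $u\mapsto\ip{B(x)}u$ is constant on $\bigcup_qU(q,x)$.}
Fix $F\in\F_0$. For a tuple $(I_0,\dots,I_{k-1},I^-,I^+)$ of nonempty bounded open intervals with rational endpoints, put
\begin{align*}
G^\pm&=\sum_{j<k}\pi_jF(\,\cdot\mid I_j)+\pi_kF(\,\cdot\mid I^\pm),\\
x^\pm&=\sum_{j<k}\pi_jw_j\E_F[Y\mid Y\in I_j]+\pi_kw_k\E_F[Y\mid Y\in I^\pm].
\end{align*}
Consider only tuples with $x^-<x^+$. Let $G_\tau$ be the affine interpolation from $G^-$ at $\tau=x^-$ to $G^+$ at $\tau=x^+$. Each $G_\tau$ has a bounded density with respect to $F$, so $S(u,\cdot)$ is $G_\tau$-integrable. The function $\phi(\tau)=\inf_u\E_{G_\tau}S(u,Y)$ is concave. In the interior of the set where it is finite, it has at most countably many points of nondifferentiability. Let $N$ collect these points over all tuples.

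Let $x\notin N$, and let $u\in U(q,x)$ and $u'\in U(q',x)$ with $q$ and $q'$ adjacent. Choose points $y_j\in C_j(q)\cap C_j(q')$ that are balanced at $x$. Take small intervals $I_j$ around $y_j$ for $j<k$, and small intervals $I^\pm$ on either side of $y_k$. This can be done so that each interval lies in the corresponding common cell and $x^-<x<x^+$.

By (\ref{eq:balance}) and (C3), $(\tau-x')B(x')$ is a subgradient of $\E_{G_\tau}S(\cdot,Y)$ at every point of $U(q,x')$ and of $U(q',x')$. Taking $x'=\tau$ shows that $\phi$ is finite near $x$, and that $u$ and $u'$ both minimize $\E_{G_x}S(\cdot,Y)$. So the affine functions $\tau\mapsto\E_{G_\tau}S(u,Y)$ and $\tau\mapsto\E_{G_\tau}S(u',Y)$ both support $\phi$ at $x$. Since $x\notin N$, they coincide. The subgradient inequality now gives $(\tau-x)\ip{B(x)}{u'-u}\leq0$ for $\tau=x^\pm$. Hence $\ip{B(x)}{u'-u}=0$, and chaining completes the step.

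\medskip\noindent\textit{Step 4: the direction of $B$ is constant, as is the component of each $P_j$ orthogonal to it.}
Fix $(q,x)\in D$ with $x\notin N$. Put $\nu=B(x)/|B(x)|$, and let $\zeta^\perp$ denote the projection of a vector $\zeta$ onto the orthogonal complement of $\nu$. Choose $\varepsilon>0$ so that $q_k+\varepsilon<x$ and the intervals $\widehat C_j=(q_j+\varepsilon,q_{j+1}-\varepsilon)$ are nonempty. For each $\sigma\in\{-1,1\}^k$, choose $u^\sigma\in U(q+\varepsilon\sigma,x)$. Let $Q$ be the convex hull of these points.

Let $u\in U(q,x)$ and $1\leq i\leq k$. For a.e.\ $y$ between $q_i$ and $q_i+\varepsilon\sigma_i$,
\[
\nabla S(u^\sigma,y)-\nabla S(u,y)=\sigma_i\big(\gamma_{i-1}(x,y)-\gamma_i(x,y)\big).
\]
This vector is nonzero by the basis property following (\ref{eq:cells}). Also $\ip{\nu}{u^\sigma-u}=0$ by Step 3. Hence (C1) gives
\[
\sigma_i\ip{P_{i-1}(x)-P_i(x)}{u^\sigma-u}>0.
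\]
The $k$ functionals $\ip{P_{i-1}(x)-P_i(x)}{\cdot}$ are coordinates on the orthogonal complement of $\nu$, and there is one vector $u^\sigma-u$ in each of their open orthants. So there is an $r>0$, depending on $u$, such that $u+\zeta\in Q$ whenever $\zeta\perp\nu$ and $|\zeta|\leq2r$.

We now test monotonicity against this flat disc; a similar estimate appears in the study of central moments by \citet{jia2026}. Let $x_n\to x$ with $x_n\neq x$, and let $u_n\in U(q,x_n)$. By Step 2 we may pass to a subsequence with $u_n\to u\in U(q,x)$. Put
\[
\lambda_n=\ip{u_n-u}{\nu},\qquad\Delta_{j,n}(y)=\gamma_j(x_n,y)-\gamma_j(x,y).
\]
By (C1), $\ip{\Delta_{j,n}(y)}{u_n-u^\sigma}\geq0$ for every $\sigma$ and a.e.\ $y\in\widehat C_j$. This extends to every $y\in\widehat C_j$ by continuity, and to every point of $Q$ in place of $u^\sigma$ by linearity. For large $n$ we may use the points $u+(u_n-u)^\perp+\zeta$ with $\zeta\perp\nu$ and $|\zeta|\leq r$. Optimizing over $\zeta$ gives
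\begin{equation}\label{eq:cone}
r\,|\Delta_{j,n}(y)^\perp|\leq\lambda_n\ip{\Delta_{j,n}(y)}{\nu},\qquad y\in\widehat C_j.
\end{equation}

Choose points $y_j\in\widehat C_j$ that are balanced at $x$, and $\eta>0$ with $y_k\pm\eta\in\widehat C_k$. Sum the inequalities (\ref{eq:cone}), with weight $\pi_j$ at $y_j$ for $j<k$ and weight $\pi_k/2$ at each of $y_k\pm\eta$. By (\ref{eq:balance}),
\[
\sum_{j<k}\pi_j|\Delta_{j,n}(y_j)^\perp|+\frac{\pi_k}2\sum_\pm|\Delta_{k,n}(y_k\pm\eta)^\perp|
\leq\frac{\lambda_n}{r}\,(x-x_n)\ip{B(x_n)}{\nu}.
\]
The right side is $o(|x_n-x|)$ because $\lambda_n\to0$. Since $w_k>0$, the two terms from the top cell give $(B(x_n)-B(x))^\perp=o(|x_n-x|)$. The same estimate then follows for each $(P_j(x_n)-P_j(x))^\perp$. Every sequence $x_n\to x$ has a subsequence of this kind, so the estimates hold along the full limit.

The continuous function $B/|B|$ therefore has derivative zero at every $x\notin N$. A continuous function on $\R$ whose derivative vanishes outside a countable set is constant \citep[(8.5.2)]{dieudonne1960}. So $\nu$ does not depend on $x$. The projection is then fixed, and the same reasoning shows that each $P_j(x)^\perp$ is a constant vector $p_j$.

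In summary,
\begin{equation}\label{eq:normal}
\gamma_j(x,y)=p_j+\big(c_j(x)+w_j\,y\,b(x)\big)\nu,
\end{equation}
where $b>0$ and the $c_j$ are continuous real functions. For $x\notin N$, let $s(x)$ be the common value of $\ip\nu u$ on $\bigcup_qU(q,x)$.

\medskip\noindent\textit{Step 5: $b$ is constant.}
Let $x,x'\notin N$ and $q_k<\min(x,x')$. Applying (C1) to points of $U(q,x)$ and $U(q,x')$ gives
\[
\big(c_k(x')-c_k(x)+w_k\,y\,(b(x')-b(x))\big)\big(s(x')-s(x)\big)\geq0
\]
for all $y>q_k$. The expression does not involve $q$, and $q_k$ can be taken arbitrarily negative. So the inequality holds for all real $y$. If $s(x')\neq s(x)$, this forces $b(x')=b(x)$. If $s(x')=s(x)$, the equality case of (C1) gives the same conclusion. By continuity, $b$ is a positive constant.

\medskip\noindent\textit{Step 6: $s$ is nonincreasing and $s(x)\to-\infty$ as $x\to\infty$.}
Take $F\in\F_0$ with $T(F)=(q,x_0)\in D$, and put $\Phi=\E_FS(\cdot,Y)$. By (\ref{eq:balance}) and (C3), $(x_0-x)b\nu$ is a subgradient of $\Phi$ at every point of $U(q,x)$. By (C1), $s$ is nonincreasing on $(q_k,\infty)\setminus N$. As $q$ is arbitrary, it is nonincreasing on $\R\setminus N$. For $t\in\R$ and $x\in(x_0,\infty)\setminus N$, the subgradient inequality gives
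\[
\Phi(t\nu)\geq\min\Phi+b\,(x-x_0)\big(s(x)-t\big).
\]
Since $\Phi(t\nu)$ is finite, $\limsup_{x\to\infty}s(x)\leq t$. This holds for every $t$.

\medskip\noindent\textit{Step 7: $s(x)$ is bounded below as $x\to\infty$.}
Let $m$ be as in (\ref{eq:wlog}). Choose strictly increasing vectors $q^1,q^2,q^3$ that differ only in coordinate $m$, with $q^1_m<q^2_m<q^3_m$. Let $X$ be a countable dense subset of $(q^3_k,\infty)$ that avoids $N$. For $x\in X$ and $l=1,2,3$, choose $u^l(x)\in U(q^l,x)$. There are only countably many such points, so we can fix $y\in(q^1_m,q^2_m)$ and $y'\in(q^2_m,q^3_m)$ at which (\ref{eq:cells}) holds for all of them. The gradients are then
\[
\begin{array}{c|ccc}
 & u^1(x) & u^2(x) & u^3(x)\\ \hline
\nabla S(\cdot,y) & \gamma_m(x,y) & \gamma_{m-1}(x,y) & \gamma_{m-1}(x,y)\\
\nabla S(\cdot,y') & \gamma_m(x,y') & \gamma_m(x,y') & \gamma_{m-1}(x,y')
\end{array}
\]
Put $R(u)=S(u,y')-S(u,y)$. For fixed $x$, the points $u^l=u^l(x)$ have the same component along $\nu$. So (\ref{eq:normal}) and the subgradient inequality give
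\begin{align*}
S(u^1,y')-S(u^2,y')&\geq\ip{p_m}{u^1-u^2}\geq S(u^1,y)-S(u^2,y),\\
S(u^2,y')-S(u^3,y')&\geq\ip{p_{m-1}}{u^2-u^3}\geq S(u^2,y)-S(u^3,y).
\end{align*}
Adding these inequalities yields
\begin{equation}\label{eq:order}
R(u^1(x))\geq R(u^3(x)),\qquad x\in X.
\end{equation}

We compute both sides of (\ref{eq:order}). Let $x<x'$ in $X$, and put $u=u^1(x)$ and $u'=u^1(x')$. Write $\Delta s=s(x')-s(x)$ and $\Delta c=c_m(x')-c_m(x)$. For $\tilde y\in\{y,y'\}$, the subgradient inequalities at $u$ and $u'$, together with Step 5, give
\[
0\leq S(u',\tilde y)-S(u,\tilde y)-\ip{\gamma_m(x,\tilde y)}{u'-u}\leq\Delta c\,\Delta s.
\]
Taking the difference between the two cases,
\[
\big|R(u')-R(u)-w_mb\,(y'-y)\,\Delta s\big|\leq|\Delta c|\,|\Delta s|.
\]
Now sum this estimate over a partition of $[x,x']$ by points of $X$. Since $s$ is monotone, the total error is at most $|s(x')-s(x)|$ times the largest absolute increment of $c_m$. This tends to zero with the mesh, because $c_m$ is continuous. Therefore $R(u^1(x))-w_mb\,(y'-y)s(x)$ is constant on $X$. The same argument shows that $R(u^3(x))-w_{m-1}b\,(y'-y)s(x)$ is constant on $X$.

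By (\ref{eq:order}), the function $(w_m-w_{m-1})\,b\,(y'-y)\,s(x)$ is bounded below on $X$. The coefficient of $s(x)$ is positive and $X$ is unbounded above. This contradicts Step 6, so no convex surrogate of dimension $k+1$ exists.
\end{proof}

\end{document}
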